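\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\F}{\mathbf{F}}\newcommand{\Q}{\mathbf{Q}}\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\chG}{\check{G}}\newcommand{\chT}{\check{T}}\newcommand{\chB}{\check{B}}
\newcommand{\fg}{\check{\mathfrak{g}}}\newcommand{\ft}{\check{\mathfrak{t}}}
\newcommand{\fz}{\check{\mathfrak{z}}}
\newcommand{\fS}{\mathfrak{S}}\newcommand{\fM}{\mathfrak{M}}
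\newcommand{\LG}{{}^{L}G}\newcommand{\EG}{\mathrm{EG}}\newcommand{\red}{\mathrm{red}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{dp}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Brauer characters and the Breuil--M\'ezard Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

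\begin{document}

\begin{abstract}
Feng and Le Hung constructed Breuil--M\'ezard cycles for unramified groups over $\Q_p$, verified the conjectured relations for generic tame types, and proved a uniqueness statement for generic Serre weights. We give a short proof of their theorem, with the same hypotheses and constants. In place of mirror symmetry we use a formula that reads off the equivariant multiplicities of a cycle from a Brauer character on the maximal tori of $G(\F_p)$. We include a shorter proof of the required local model theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Feng--Le Hung \cite{FLH}, which establishes the geometric Breuil--M\'ezard Conjecture for generic parameters. Three things distinguish the proof.
\begin{itemize}
\item \emph{The cycles come from a character formula.} To obtain the cycle of a Serre weight, we restrict its Brauer character to the maximal tori, multiply by the Weyl denominator, and invert a unitriangular matrix.
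\item \emph{The tools are classical.} The relations follow from the character formulas of Weyl and Deligne--Lusztig, and uniqueness from Brauer reciprocity. We do not need mirror symmetry, localization of modular Lie algebra representations, affine Springer actions, or the Goresky--Kottwitz--MacPherson description of homology.
\item \emph{The $p$-adic Hodge theory is included.} We deduce the local model theorem from Kisin's theory and the basic properties of the stacks. No result of \cite{FLH} is used.
\end{itemize}

\subsection{The Breuil--M\'ezard Conjecture}
Let $G$ be an unramified reductive group over $\Q_p$, with its reductive model over $\Z_p$. As in \cite[Hypothesis 9.1.1]{GHS}, assume that $G_{\mathrm{der}}$ is simply connected, that $Z(G)$ is connected, and that there is a Galois invariant $\rho\in X^*(T)$ pairing to $1$ with every simple coroot. We assume that $G$ has at least one root, as is implicit in the notion of genericity below. Let $E\subset\ol\Q_p$ be a sufficiently large finite extension of $\Q_p$, with integers $\cO$ and residue field $\F$.

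Let $\cX^{\EG}$ be the Emerton--Gee stack of $\LG$ over $\cO$ \cite{EG,Lin1}. Let $\cX^{\lambda,\tau}$ be its potentially crystalline substack of Hodge type $\lambda$ and inertial parameter $\tau$ \cite{EG,Lin2}. Write $d$ for the number of positive roots, and $Z_d(\cX^{\EG}_{\red})$ for the group of $d$-cycles with rational coefficients.

Tame inertial parameters have the form $\tau=\tau(w,\mu)$ with $(w,\mu)\in W\times X^*(T)$. The type $\sigma(\tau)$ is the Deligne--Lusztig representation $R(w,\mu)$ whenever the latter is irreducible, which is the only case we use. Let $W(\lambda)$ and $L(\lambda)$ be the Weyl module and the simple module of highest weight $\lambda$. The \emph{Serre weights} are the representations $F(\lambda)=L(\lambda)|_{G(\F_p)}$ with $\lambda$ $p$-restricted.

\begin{conj}[\cite{BM,EG}; {\cite[\S 9.4]{FLH}}]\label{conj}
There are effective cycles $\cZ(\sigma)\in Z_d(\cX^{\EG}_{\red})$, indexed by Serre weights, such that for all dominant $\lambda$ and all tame $\tau$,
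\begin{equation}\label{eq:BM}
[\cX^{\lambda+\rho,\tau}_{\F}]=\sum_\sigma\,[\ol{W(\lambda)\otimes\sigma(\tau)}:\sigma]\,\cZ(\sigma).
\end{equation}
\end{conj}

\subsection{Main results}
Let $h_\lambda$ be the largest pairing of $\lambda$ with a coroot. A tame parameter is \emph{$m$-generic} if it equals $\tau(w,\mu)$ for some $\mu$ whose pairings with all coroots have absolute value strictly between $m$ and $p-m$. A Serre weight $F(\kappa-\rho)$ is \emph{$m$-generic} if the pairings of $\kappa$ with all coroots have distance greater than $m$ from $p\Z$.

\begin{thm}[{\cite[Theorem 1.3.1]{FLH}}]\label{thm:main}
The cycles $\cZ^{\EG}(\sigma)\in Z_d(\cX^{\EG}_{\red})$ of Definition \ref{def:cycles} have the following properties.
\begin{enumerate}
\item They satisfy \eqref{eq:BM} for every dominant $\lambda$ and every $2h_{\lambda+\rho}$-generic tame $\tau$.
\item If cycles $\cZ(\sigma)$ as in Conjecture \ref{conj} exist, then $\cZ(\sigma)=\cZ^{\EG}(\sigma)$ for every $6h_\rho$-generic $\sigma$.
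\end{enumerate}
\end{thm}

\begin{remark}
As in \cite[\S 11]{FLH}, part (2) uses the effectivity in Conjecture \ref{conj}, and only to bound supports. Neither proof shows that $\cZ^{\EG}(\sigma)$ is effective. We do not recover the microlocal interpretation of the cycles found in \cite{FLH}.
\end{remark}

\subsection{Comparison to other results}
For $\GL_n$, Le--Le Hung--Levin--Morra \cite{LLHLM23} obtained generic cases of \eqref{eq:BM} by patching, under an inexplicit genericity condition. The degenerations of flag varieties in \S\ref{sec:models} are theirs, and Lemma \ref{lem:cells} is a variant of their cell computation.

The idea of computing these degenerations by torus localization, and of treating the dependence on $\lambda$ by Weyl's formula, is due to Feng--Le Hung \cite[\S 8]{FLH}. Pham--Yin \cite{PY} recently applied it to crystalline representations of small weight, improving on work of Bartlett \cite{Bar23}. There the cycles attached to Serre weights are themselves crystalline special fibers, so they do not have to be constructed. We know of no proof of Theorem \ref{thm:main} other than that of \cite{FLH}.

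Theorem \ref{thm:model} below is a form of the local model theorem of Le Hung and Lin \cite[Appendices B, C]{FLH}. Our proof follows their plan, which builds on \cite{LLHLM23,Bar23}. In particular we use Le Hung's device of removing the tail of the monodromy operator by a differential equation. We shorten three of the steps, as explained at the start of Appendix \ref{app}.

\subsection{Discussion of proof and overview}
The special fibers in \eqref{eq:BM} are modeled by subschemes of one affine flag variety. Its torus fixed points are the elements $y=t^\xi w$ of the extended affine Weyl group, and an invariant cycle has an equivariant multiplicity $m_y$ at each of them. The same $y$ names a character $\xi$ of a finite torus $T_w\subset G(\F_p)$. We define our cycles by
\begin{equation}\label{eq:slogan}
m_y\big(\cZ^{\EG}(\sigma)\big)=\sgn(w)\,\langle\Delta_\rho\cdot\sigma,\ \xi\rangle_{T_w},
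\end{equation}
where $\Delta_\rho$ is the Weyl denominator.

In \cite{FLH}, mirror symmetry is what turns representations into cycles. We avoid it by imposing \eqref{eq:slogan} only at the highest fixed point of each component of the models. Those multiplicities can be prescribed freely, and they determine the cycle.

After fixing notation in \S\ref{sec:notation}, we study the models in \S\ref{sec:models}. Parts (1) and (2) of Theorem \ref{thm:main} are proved in \S\ref{sec:existence} and \S\ref{sec:uniqueness}. Appendix \ref{app} contains the $p$-adic Hodge theory.

\section{Notation and generalities}\label{sec:notation}

\subsection{Root data}
Put $X=X^*(T)=X_*(\chT)$, and let $Q\subset X$ be the root lattice of $G$. Since $Z(G)$ is connected, $X/Q$ is torsion free. The letter $\alpha$ denotes a root of $\chG$, viewed as a linear form on $X_\R$. Put $\|x\|=\max_\alpha\alpha(x)$, so that $h_\lambda=\|\lambda\|$. Let $A_0$ be the alcove where $0<\alpha(x)<1$ for all $\alpha>0$.

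Let $\pi$ be the pinned automorphism of $\chG$ given by arithmetic Frobenius, and take $\LG=\chG\rtimes\langle\pi\rangle$. Put $\varphi=p\pi^{-1}$ on $X$. It induces the endomorphism $\varphi(t^\nu w)=t^{\varphi(\nu)}\pi^{-1}(w)$ of $\wt W=X\rtimes W$. Write $[y]\in X/Q$ for the class of $y\in\wt W$, and $\sgn(y)$ for the sign of its image in $W$. Put $\Delta_\lambda=\sum_{z\in W}\sgn(z)e^{z\lambda}$.

The cyclotomic character has Hodge--Tate weight $1$, and Fontaine's functors are covariant.

\subsection{Tame types and depth}
For $y=t^\mu w$, let $x_y\in X\otimes\Z_{(p)}$ be the unique solution of $\varphi(x)=y(x)$. The parameter $\tau_y=\tau(w,\mu)$ is $\gamma\mapsto(-p)^{-x_y}\gamma((-p)^{x_y})$.

Let $T_w\subset G(\F_p)$ be the maximal torus of type $w$. Teichm\"uller lifts identify its character group with $X/(\varphi-w)X$. The character $R_y=R(w,\mu)$ is $\sgn(w)$ times the Deligne--Lusztig induction of $\mu|_{T_w}$. Both $\tau_y$ and $R_y$ depend only on the orbit of $y$ under the action
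\[
a*y=\varphi(a)\,y\,a^{-1}\qquad(a\in\wt W);
\]
see \cite[\S 9.2]{GHS}. Note that $x_{a*y}=a(x_y)$ and $[a*y]=[y]+(\varphi-1)[a]$.

Define the \emph{depth} of $x\in X_\R$, of $y\in\wt W$ and of a Serre weight by
\[
\dep(x)=(p-1)\min_\alpha\operatorname{dist}(\alpha(x),\Z),\qquad
\dep(y)=\dep(x_y),\qquad \dep F(\kappa-\rho)=\dep(\kappa/p).
\]
The function $\dep(x)$ is invariant under $\wt W$ and $\pi$, and $|\dep(x)-\dep(x')|\le(p-1)\|x-x'\|$.

\begin{lemma}\label{lem:generic}
Let $m\geq1$. An $m$-generic Serre weight has depth at least $m$. An $m$-generic tame parameter is $\tau_y$ for some $y$ of depth at least $m$.
\end{lemma}
\begin{proof}
Put $\delta=m/(p-1)$. The first claim holds because $(m+1)/p\geq\delta$. For the second, act by $W$ to arrange that $m+1\le\alpha(\mu)\le p-m-1$ for $\alpha>0$. The closed set where $\delta\le\alpha(x)\le1-\delta$ for all $\alpha>0$ contains $\mu/p$. It is preserved by the contraction $x\mapsto\varphi^{-1}(\mu+wx)$, so it contains the fixed point $x_y$.
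\end{proof}

Fix a set $\Omega_0\subset X/Q$ of representatives for the finite cokernel of $\varphi-1$. Call $y$ \emph{normalized} if $x_y\in A_0$ and $[y]\in\Omega_0$.

\begin{lemma}\label{lem:normalize}
Let $\dep(y)>0$ and $\lambda\in X$. There is a unique $a\in\wt W$ with $a(x_y)\in A_0$ and $[a*y]+[t^\lambda]\in\Omega_0$. It depends only on $[t^\lambda y]$ and the alcove containing $x_y$.
\end{lemma}
\begin{proof}
The elements carrying that alcove to $A_0$ correspond bijectively to $X/Q$ under $a\mapsto[a]$. Moreover $\varphi-1$ is injective on $X/Q$.
\end{proof}

In particular, if $\dep(y)>0$ then $y$ has trivial stabilizer. By \cite[Theorems 6.8, 7.1]{DL}, $R_y$ is then an irreducible character, orthogonal to $R_{y'}$ for $y'$ outside the orbit of $y$.

\begin{defn}
A \emph{good pair} $(\lambda,\wt w)$ consists of a regular dominant $\lambda$ and an element $\wt w=t^\mu w$ with
\[
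x_{\wt w}\in A_0,\qquad \dep(\wt w)\geq2\|\lambda\|,\qquad [t^\lambda\wt w]\in\Omega_0.
\]
Given a good pair we write $x=x_{\wt w}$, $\tau=\tau_{\wt w}$, $h=\|\lambda\|$ and $\delta=2h/(p-1)$.
\end{defn}

Thus $\delta\le\alpha(x)\le1-\delta$ for $\alpha>0$. It follows that $p>4h$, so $p$ exceeds the Coxeter number of every simple factor. By the two lemmas, each $(\lambda+\rho,\tau)$ in Theorem \ref{thm:main}(1) comes from a good pair. From now on $\lambda$ includes the shift by $\rho$.

\subsection{Equivariant multiplicities}
Let $\Gm$ act with finitely many fixed points on a projective scheme over a field. The rational equivariant Chow group is a module over $\Q[\hbar]$. After inverting $\hbar$, the fixed points form a basis \cite[\S 2.3]{Bri}. For an invariant $d$-cycle $Z$ we may therefore define $m_y(Z)\in\Q$ by
\[
[Z]=\frac1{\beta\hbar^d}\sum_y m_y(Z)[y],\qquad \beta=\prod_{\alpha>0}\alpha(\rho).
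\]
If $Z$ is a subvariety, then $m_y(Z)=0$ for $y\notin Z$. At a smooth point of $Z$, the number $m_y(Z)$ is $\beta$ divided by the product of the tangent weights \cite[\S 4.2]{Bri}.

\section{Degeneration of flag varieties}\label{sec:models}

In this section we attach a projective scheme to a good pair $(\lambda,\wt w)$, and describe its components and equivariant multiplicities.

\subsection{Loop groups}
Let $\chB$ be the Borel subgroup whose roots are negative. Let $\cG$ be the dilatation of $\chG_{\cO[v]}$ along $\chB$ at $v=0$. Put $q=v+p$, $L\cG(R)=\cG(R((q)))$ and $L^+\cG(R)=\cG(R[[q]])$. Let $\cK_n\subset L^+\cG$ be the kernel of reduction modulo $q^n$.

The quotient $\Gr=L\cG/L^+\cG$ is ind-projective over $\cO$ \cite{PZ}. Its generic fiber is the affine Grassmannian. Its special fiber is the affine flag variety $\Fl=L\chG/I$, where $I=L^+\cG_\F$. We represent $t^\nu w$ by $v^\nu w$, using a Tits lift of $w$. Let $L^{\le\lambda}\subset L\cG$ be the preimage of the closure in $\Gr$ of the Schubert cell of $q^\lambda$ in $\Gr_E$. It is a reduced $\cO$-flat scheme.

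A point $x'\in A_0$ defines a valuation on $\fg[v^{\pm1}]$, equal to $n-\alpha(x')$ on $v^n\fg_\alpha$ and to $n$ on $v^n\ft$. The resulting Moy--Prasad filtration consists of $\cG$-stable lattices. For $x'=x$ we write $\val$ and $\fg_{\geq c}$, and we keep this notation after extending scalars to $R[[q]]$. Nonzero values of $\val$ have absolute value at least $\delta$. The lattices $\fg_{\geq0}=\operatorname{Lie}\cG$ and $\fg_{>0}$ do not depend on the point of $A_0$.

Put $\partial=v\frac{d}{dv}$. For $Y\in L\cG(R)$ put
\[
\cN(Y)=Y^{-1}\partial Y-\Ad(Y^{-1})x+x\ \in\ \fg_{>0}[1/q].
\]
Then $Y^{-1}(\partial-x)Y=\partial-x+\cN(Y)$, and $\cN(Y'Y)=\Ad(Y^{-1})\cN(Y')+\cN(Y)$.

\begin{lemma}\label{lem:bounds}
Let $R$ be an $\cO$-algebra and $Y\in L^{\le\lambda}(R)$.
\begin{enumerate}
\item The operators $q^h\Ad(Y^{\pm1})$ preserve the Moy--Prasad filtration of every $x'\in A_0$.
\item We have $q^h\cN(Y)\in\fg_{>0}$.
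\item We have $Y^{-1}\cK_{n+h}Y\subset\cK_n$ for $n\geq0$.
\item We have $\chi(Y)\in q^{\chi(\lambda)}R[[q]]^\times$ for every character $\chi$ of $\chG$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are closed conditions on the reduced flat schemes $L^{\le\lambda}$ and $L^{\le\lambda}\times\cK_{n+h}$. So we may assume that $R$ is a field over $E$ and $Y=k_1q^\lambda k_2$ with $k_i\in\chG(R[[q]])$. Now $v$ is a unit, so all the lattices equal $\fg[[q]]$. Each claim reduces to the case $Y=q^\lambda$, where it is checked on the torus and the root groups.
\end{proof}

\subsection{The models}
Put $\theta=(1-q/p)^x\in\chT(E[[q]])$, so that $\partial-x=\theta\partial\theta^{-1}$. Let $\cM\subset\Gr$ be the closure of the flag variety $\theta\chG q^\lambda\subset\Gr_E$, and let $\wh\cM\subset L^{\le\lambda}$ be its preimage. For a point $Y$ of the Schubert cell of $q^\lambda$ over a field containing $E$,
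\begin{equation}\label{eq:naive}
Y\in\wh\cM\iff\cN(Y)\text{ has at most a simple pole at }q=0.
\end{equation}
Indeed, the right side says that the vector field $q\frac{d}{dq}$ on $\Gr_E$ vanishes at $\theta^{-1}Y$. In characteristic zero this means that $\theta^{-1}Y$ is fixed by loop rotation, and the fixed points in the cell form $\chG q^\lambda$.

Define the \emph{model}
\[
M(\lambda,\wt w)=\wt w\cdot\cM_\F\subset\Fl .
\]
It is projective, $\chT$-stable and of pure dimension $d$. By \eqref{eq:naive} and flatness, $q\cN(Y)\in\fg_{\geq0}$ on $\wh\cM$. Since $x\equiv-w^{-1}\mu$ modulo $p$, the element $g=\wt wY$ satisfies $g^{-1}\partial g=\cN(Y)-x$ in characteristic $p$. Hence every model lies in the same closed subfunctor
\[
\Fl^\nabla=\{gI: g^{-1}\partial g\in v^{-1}\fg_{\geq0}\}\subset\Fl .
\]

Let $\Gm$ act on $\Fl$ through $\rho\in X_*(\chT)$. Its fixed points are the elements of $\wt W$.

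\begin{lemma}\label{lem:fixed}
Every fixed point $y$ of $M(\lambda,\wt w)$ is normalized, and satisfies
\[
|\dep(y)-\dep(\wt w)|\le h,\qquad\|\varphi(x_y)-\wt w(x_y)\|\le h.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:bounds} to $\wt w^{-1}y$. Part (4) gives $[y]=[t^\lambda\wt w]\in\Omega_0$. Part (1) gives $\|y(x')-\wt w(x')\|\le h$ for all $x'\in A_0$. Taking $x'=x$, we get
\[
p\|x_y-x\|=\|y(x_y)-\wt w(x)\|\le\|x_y-x\|+h.
\]
So $\|x_y-x\|\le h/(p-1)<\delta$. This proves the first inequality and shows that $x_y\in A_0$. Taking $x'=x_y$ gives the second.
\end{proof}

\subsection{Irreducible components}

\begin{lemma}\label{lem:cells}
If $y$ is normalized, then $\Fl^\nabla\cap IyI/I$ is an affine space of dimension at most $d$. If its dimension is $d$, the weights of $\chT$ on its tangent space at $y$ are the positive roots.
\end{lemma}
\begin{proof}
The alcove $y(A_0)$ contains $\varphi(x_y)$, so it lies in $pA_0$. For $\alpha>0$, the integer part $n_\alpha$ of $\alpha$ on this alcove therefore satisfies $0\le n_\alpha<p$. Points of $IyI/I$ are uniquely of the form $uy$, with
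\[
u=\prod_{\alpha>0}u_\alpha(f_\alpha),\qquad f_\alpha=\sum_{i=1}^{n_\alpha}f_{\alpha,i}v^i .
\]
Such a point lies in $\Fl^\nabla$ exactly when the $\alpha$-component of $u^{-1}\partial u$ is divisible by $v^{n_\alpha}$ for all $\alpha>0$. That component has no constant term. It equals $\partial f_\alpha$ plus an expression in the coordinates of roots of smaller height. Since $n_\alpha<p$, the equations determine the $f_{\alpha,i}$ with $i<n_\alpha$ recursively. They leave one free coordinate $f_{\alpha,n_\alpha}$ for each $\alpha$ with $n_\alpha>0$.
\end{proof}

Let $C_y$ be the closure of this affine space. Let $\cS$ be the finite set of normalized $y$ such that $C_y$ is an irreducible component of some model.

\begin{prop}\label{prop:triangular}
Every irreducible component of a model is $C_y$ for a unique $y\in\cS$. The map
\[
\bigoplus_{y\in\cS}\Q[C_y]\longrightarrow\Q^{\cS},\qquad Z\mapsto(m_y(Z))_{y\in\cS},
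\]
is an isomorphism.
\end{prop}
\begin{proof}
The generic point of a component lies in some cell $IyI/I$. All weights of $\chT$ on this cell are positive on $y(x)-x$, so $\chT$ contracts it to $y$. Thus $y$ lies in the model, and it is normalized by Lemma \ref{lem:fixed}. By Lemma \ref{lem:cells}, the component is $C_y$ and $m_y(C_y)=1$. The other fixed points of $C_y$ are smaller than $y$ in the Bruhat order. So the matrix of the map is unitriangular.
\end{proof}

\subsection{Multiplicities of the limit cycle}

\begin{prop}\label{prop:limit}
The number $m_y(M(\lambda,\wt w))$ is $\sgn(z)$ if $y=t^{z\lambda}\wt w$ with $z\in W$, and is zero otherwise.
\end{prop}
\begin{proof}
Let $\Gm$ act on $\cM$ through $w^{-1}\rho$, so that translation by $\wt w$ is equivariant. The fixed points of the flag variety $\cM_E$ are the $q^{z\lambda}$. The product of the tangent weights at $q^{z\lambda}$ is $\sgn(wz)\beta$. Hence
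\[
\beta\hbar^d[\cM_E]=\sum_{z\in W}\sgn(wz)[q^{z\lambda}].
\]
Specialization commutes with proper pushforward and with $\hbar$, by \cite[\S 20.3]{Ful} applied to $(\cM\times(\mathbf A^N\smallsetminus0))/\Gm$. It sends $[\cM_E]$ to $[\cM_\F]$ and $[q^{z\lambda}]$ to $[t^{z\lambda}]$. Finally, $\wt wt^{z\lambda}=t^{wz\lambda}\wt w$.
\end{proof}

\section{Existence of Breuil--M\'ezard cycles}\label{sec:existence}

We state the comparison between the models and the Emerton--Gee stack, define the cycles, and verify the relations.

\subsection{Modeling potentially crystalline loci}

\begin{thm}\label{thm:model}
There are pairwise distinct integral closed substacks $\cC_y\subset\cX^{\EG}_{\red}$ of dimension $d$, indexed by $y\in\cS$, with the following property. For every good pair, the map $[C_y]\mapsto[\cC_y]$ sends $[M(\lambda,\wt w)]$ to $[\cX^{\lambda,\tau}_\F]$.
\end{thm}

The proof is in Appendix \ref{app}. We use the theorem to identify the span of the $[C_y]$ with the span of the $[\cC_y]$.

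\subsection{Construction of the cycles}
For a virtual Brauer character $\chi$ of $G(\F_p)$ and $y=t^\xi w$, put
\[
n_y(\chi)=\sgn(w)\,\langle\Delta_\rho\cdot\chi,\ \xi\rangle_{T_w}\in\Z .
\]

\begin{defn}\label{def:cycles}
Let $\cZ^{\EG}(\chi)$ be the unique rational combination of the $[\cC_y]$ such that $m_y(\cZ^{\EG}(\chi))=n_y(\chi)$ for all $y\in\cS$.
\end{defn}

This makes sense by Proposition \ref{prop:triangular}, and it is additive in $\chi$.

\subsection{The Breuil--M\'ezard relations}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $(\lambda,\wt w)$ be a good pair, and let $\chi$ be the Brauer character of $W(\lambda-\rho)\otimes R_{\wt w}$. By Theorem \ref{thm:model} and Proposition \ref{prop:triangular}, it suffices to show that $n_y(\chi)=m_y(M(\lambda,\wt w))$ for each $y=t^\xi w'\in\cS$.

By Weyl's formula, $\Delta_\rho\chi=\Delta_\lambda R_{\wt w}$ on $T_{w'}$. The function $\Delta_\lambda$ is a multiple of $\Delta_\rho$, so it vanishes off the regular elements. On the regular elements of $T_{w'}$, the character formula \cite[Theorem 4.2]{DL} reads
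\[
R_{\wt w}=\sgn(w')\sum_{a\in W,\ a*w=w'}e^{\varphi(a)\mu}.
\]
Multiply the term indexed by $a$ by $\Delta_\lambda=\sgn(a)\sum_z\sgn(z)e^{\varphi(a)z\lambda}$. Two weights $\xi,\xi'$ agree on $T_{w'}$ exactly when $t^\xi w'=t^\nu*(t^{\xi'}w')$ for some $\nu\in X$, which is then unique. We obtain
\[
n_y(\chi)=\sum_{z\in W}\ \sum_{a\in\wt W,\ a*(t^{z\lambda}\wt w)=y}\sgn(z)\sgn(a).
\]
The elements $y$ and $t^{z\lambda}\wt w$ are fixed points of models, so both are normalized. Lemma \ref{lem:normalize} forces $a=1$. What remains is the number computed in Proposition \ref{prop:limit}.
\end{proof}

\section{Uniqueness of Breuil--M\'ezard cycles}\label{sec:uniqueness}

In this section $h=h_\rho$. We show that a discrepancy between $\cZ$ and $\cZ^{\EG}$ would give a linear relation among the characters of projective indecomposable modules.

\subsection{Support bounds}
Let $U_\sigma$ be the ordinary character of the projective cover of $\sigma$. The next lemma is the classical description of projective modules as summands of tensor products with the Steinberg module (cf.\ \cite{Jan81}), expressed in terms of depth.

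\begin{lemma}\label{lem:rep}
Let $\sigma=F(\kappa-\rho)$.
\begin{enumerate}
\item If $n_y(\sigma)\neq0$, then $|\dep(y)-\dep(\sigma)|\le h$.
\item If $\dep(y)>0$ and $[\ol{R_y}:\sigma]\neq0$, then $|\dep(y)-\dep(\sigma)|\le h$.
\item If $\dep(\sigma)\geq3h$, then every irreducible constituent of $U_\sigma$ is $R_y$ for some $y$ of depth at least $2h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $\eta$ \emph{linked} if $\eta\in W\kappa+pX$ and $\|\eta\|\le ph$. For linked $\eta$ and $y=t^\eta w$, the equation $\varphi(x_y)=\eta+wx_y$ gives $\|x_y\|\le ph/(p-1)$, and hence
\begin{equation}\label{eq:linked}
\|x_y-\varphi^{-1}\eta\|\le h/(p-1),\qquad|\dep(y)-\dep(\sigma)|\le h.
\end{equation}
By the linkage principle \cite[II.6.13]{Jan03}, all exponents of $\Delta_\rho\ch L(\kappa-\rho)$ are linked. This proves (1).

Put $\St=L((p-1)\rho)$ and $V=L(p\rho-\kappa)$. The module $L(\kappa-\rho)\otimes V$ has highest weight $(p-1)\rho$, and $\St$ is induced from that weight. Frobenius reciprocity therefore gives $L(\kappa-\rho)\subset\St\otimes V^*$. Let $P$ be the summand of $\St\otimes V^*$ collecting the composition factors $L(\kappa'-\rho)$ with $\kappa'\in W\kappa+pX$ \cite[II.7.3]{Jan03}. Over $G(\F_p)$ it is projective and contains $\sigma$, so it has the projective cover of $\sigma$ as a summand.

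Let $c=\sum c_\eta e^\eta$ be the part of $\ch V^*$ supported on $W\kappa+pX$. It is $W$-invariant and its exponents are linked. Taking the part of $\Delta_\rho\ch(\St\otimes V^*)=\Delta_{p\rho}\ch V^*$ supported on $W\kappa+pX$ shows that $\ch P=c\cdot\ch\St$.

The Steinberg character is $|W|^{-1}\sum_wR(w,0)$ \cite[7.14]{DL}. By \cite[Theorem 4.2]{DL}, Deligne--Lusztig induction commutes with multiplication by a class function of the semisimple part. So the ordinary character of $P$ is
\[
|W|^{-1}\sum_{w,\eta}c_\eta R(w,\eta).
\]
Parts (2) and (3) now follow from \eqref{eq:linked} and Brauer reciprocity.
\end{proof}

We also use one consequence of Jantzen's generic decomposition pattern \cite{Jan81}, stated in this generality in \cite[Theorem 1.2]{LLHLM24}:
\begin{equation}\label{eq:obvious}
\text{if $F(\kappa-\rho)$ is $h$-generic, then it occurs in $\ol{R(w,w_0(\kappa-p\rho))}$ for every $w\in W$.}
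\end{equation}
Here $w_0$ is the longest element of $W$.

\subsection{Proof of Theorem \ref{thm:main}(2)}
Let $\Sigma$ be the set of Serre weights occurring in $\ol{R_{\wt w}}$ for some good pair $(\rho,\wt w)$. If $\sigma'$ occurs in $\ol{R_{\wt w}}$, effectivity shows that $\cZ(\sigma')$ is a combination of components of $M(\rho,\wt w)$. So $m_y(\cZ(\sigma'))$ is defined, and it vanishes unless $y\in M(\rho,\wt w)$.

Let $\sigma=F(\kappa-\rho)$ be $6h$-generic, and put $\eta=w_0(\kappa-p\rho)$. By \eqref{eq:linked}, the elements $t^\eta w$ have depth at least $5h$, and their points $x_{t^\eta w}$ all lie in the alcove of $\varphi^{-1}\eta$. By Lemma \ref{lem:normalize}, a single $a\in\wt W$ makes all the pairs $(\rho,a*t^\eta w)$ good. In particular $\sigma\in\Sigma$, by \eqref{eq:obvious}.

Suppose that $\cZ(\sigma)\ne\cZ^{\EG}(\sigma)$. By Proposition \ref{prop:triangular} there is $y\in\cS$ such that the function
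\[
\ell(\sigma')=m_y(\cZ(\sigma'))-n_y(\sigma')\qquad(\sigma'\in\Sigma)
\]
is nonzero at $\sigma$.

\emph{Step 1: $\dep(y)\geq5h$.} If $n_y(\sigma)\ne0$, this is Lemma \ref{lem:rep}(1). Otherwise $m_y(\cZ(\sigma))\neq0$, so $y\in M(\rho,a*t^\eta w)$ for every $w$. Put $x'=a^{-1}(x_y)$. Lemma \ref{lem:fixed} gives
\[
\|\varphi(x')-\eta-wx'\|\le h\qquad\text{for all }w\in W.
\]
Averaging over $w$ gives $\|\varphi(x')-\eta\|\le h$. Hence $\dep(y)=\dep(x')\geq\dep(\sigma)-h\geq 5h$.

\emph{Step 2: if $\ell(\sigma')\ne0$, then $\dep(\sigma')\geq3h$.} If $n_y(\sigma')\neq0$, use Lemma \ref{lem:rep}(1). Otherwise, choose a good pair $(\rho,\wt w)$ such that $\sigma'$ occurs in $\ol{R_{\wt w}}$. Then $y\in M(\rho,\wt w)$, so $\dep(\wt w)\geq4h$ by Lemma \ref{lem:fixed}. Now use Lemma \ref{lem:rep}(2).

\emph{Step 3.} By Step 2 and Lemma \ref{lem:rep}(3), the class function $\sum_{\sigma'\in\Sigma}\ell(\sigma')U_{\sigma'}$ is a combination of the $R_{\wt w}$ with $(\rho,\wt w)$ good. By Brauer reciprocity, the coefficient of $R_{\wt w}$ is
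\[
\sum_{\sigma'}[\ol{R_{\wt w}}:\sigma']\,\ell(\sigma')=m_y(M(\rho,\wt w))-n_y(\ol{R_{\wt w}}).
\]
This vanishes by the computation in \S\ref{sec:existence}. The characters $U_{\sigma'}$ are linearly independent, so $\ell=0$, a contradiction.\qed

\appendix

\section{The mod $p$ local model}\label{app}

We prove Theorem \ref{thm:model} by comparing both sides inside the stack of \'etale $\varphi$-modules. Three steps differ from \cite[Appendices B, C]{FLH}.
\begin{itemize}
\item The Breuil--Kisin lattice is unique because $\fg_{>0}$ is the set of topologically nilpotent vectors of the adjoint module (\S\ref{ssec:rigid}).
\item A single automorphism compares the true and approximate monodromy conditions in both directions (\S\ref{ssec:monodromy}).
\item An equality of Galois images gives both full faithfulness of restriction and stability of lattices (\S\ref{ssec:restriction}).
\end{itemize}
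We never need to construct Galois actions at points outside the models.

Fix a good pair $(\lambda,\wt w)$. We enlarge $E$ freely, and $A$ always denotes a finite local $\F$-algebra.

\subsection{Stacks and Breuil--Kisin modules}\label{ssec:inputs}
Let $G_\infty\subset G_{\Q_p}$ be the absolute Galois group of $\Q_p((-p)^{1/p^\infty})$. For a $p$-adically complete $\cO$-algebra $R$, let $\varphi$ act on $\chG(R((v))^\wedge)$ by $v\mapsto v^p$ and $\pi^{-1}$. The operator $\varphi_x=\Ad(\wt w^{-1})\circ\varphi$ multiplies $\val$ by $p$, because $\varphi(x)=\wt w(x)$.

An element $g\in\chG(R((v))^\wedge)$ defines an \'etale $\varphi$-module with $\LG$-structure, namely the trivial torsor with Frobenius $g^{-1}\varphi$. Changing the frame by $H$ replaces $g$ by $\varphi(H)^{-1}gH$. For $R$ finite over $\cO$, Fontaine's equivalence identifies \'etale $\varphi$-modules with $L$-parameters $G_\infty\to\LG(R)$. We write $r_g$ for the parameter of $g$.

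We use the following basic properties of the stacks. See \cite[\S\S 3.6, 3.7, 4.8]{EG} for $\GL_n$ and \cite{Lin1,Lin2} in general.
\begin{enumerate}
\item[(S1)] The stack $\cR$ of \'etale $\varphi$-modules has affine diagonal of finite presentation. There is a morphism $\cX^{\EG}\to\cR$, given on finite rings by restriction of $L$-parameters to $G_\infty$.
\item[(S2)] The closed substack $\cX^{\lambda,\tau}$ is $\cO$-flat, with algebraic special fiber of finite type. Its points over finite flat $\cO$-algebras are the potentially crystalline parameters of type $(\lambda,\tau)$. The potentially crystalline lifting rings are versal rings for it, and they are reduced \cite[\S 3.3]{BG}.
\end{enumerate}

Take $f$ sufficiently divisible, and put $e=p^f-1$, $K=\Q_{p^f}((-p)^{1/e})$ and $\fS=\Z_{p^f}[[u]]$ with $u^e=v$. The group $\Gamma=\Gal(K/\Q_p)$ acts on $\fS$. We have $G_{\Q_p}=G_KG_\infty$, and we put $G_{K_\infty}=G_K\cap G_\infty$. A Breuil--Kisin module is a finite free $\fS$-module $\fM$ with an isomorphism $\varphi^*\fM[1/q]\cong\fM[1/q]$. We use two results of Kisin \cite[\S\S 1.2, 1.3, 2.1]{Kis06}; see also \cite[Theorem 1.2.1]{Kis10} and \cite[\S 7.1]{LLHLM23}.
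\begin{enumerate}
\item[(K1)] The \'etale $\varphi$-module of a lattice in a crystalline representation of $G_K$ contains a unique Breuil--Kisin lattice. This gives a tensor functor, exact away from the closed point of $\Spec\fS$.
\item[(K2)] A Breuil--Kisin module $\fM$ has a unique meromorphic connection $\nabla$ over $\partial$ on the open unit disc with $\nabla\varphi=p\varphi\nabla$ and $\nabla\equiv0$ modulo $u$. Its rational $G_{K_\infty}$-representation extends to a crystalline representation of $G_K$ exactly when $\nabla$ has at most a simple pole along $q=0$. The extension is unique and functorial. Its Hodge type is the relative position of $\varphi^*\fM$ and $\fM$ along $q=0$, and its crystalline module is $(\fM/u)[1/p]$, compatibly with descent data.
\end{enumerate}

A \emph{test ring} is a local $\cO$-subalgebra $\Lambda$ of finite index in some $\cO^m$. The following lifting argument is standard; compare \cite{Bar23}.

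\begin{lemma}\label{lem:lift}
After enlarging $E$, every $A$-point of $\cX^{\lambda,\tau}$ or $\wh\cM$ lifts along a surjection $\Lambda\to A$ from a test ring.
\end{lemma}
\begin{proof}
Since $\wh\cM\to\cM$ is formally smooth, we may replace $\wh\cM$ by $\cM$. Take a versal ring of the stack or a completed local ring of $\cM$, and adjoin variables. The point is then given by a surjection $R\to A$, with $R$ a reduced, flat, complete local Noetherian $\cO$-algebra. The kernels of the maps $R\to\ol\Z_p$ intersect in zero. By Chevalley's lemma, a finite intersection of them lies in the kernel of $R\to A$. The quotient by it becomes a product of test rings after enlarging $E$.
\end{proof}

\subsection{Rigidity}\label{ssec:rigid}
For $g=\wt wY\in\wt wL^{\le\lambda}(A)$, the adjoint representation of $r_g$ has \'etale $\varphi$-module $D=\fg\otimes A((v))$, with Frobenius $F_g=\Ad(Y^{-1})\varphi_x$. Lemma \ref{lem:bounds}(1) gives
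\begin{equation}\label{eq:val}
|\val(F_gZ)-p\val(Z)|\le h\qquad(0\ne Z\in D).
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $(\lambda',\wt w')$ be a second good pair, and let $g\in\wt wL^{\le\lambda}(A)$ and $g'\in\wt w'L^{\le\lambda'}(A)$. If $g'=\varphi(H)^{-1}gH$ with $H\in\chG(A((v)))$, then $H\in I(A)$.
\end{lemma}
\begin{proof}
We claim that $\fg_{>0}=\{Z:F_g^nZ\to0\}$. On $\fg_{>0}=\fg_{\geq\delta}$, the operator $F_g$ raises $\val$ by at least $(p-1)\delta-h=h$. It remains to see that $F_g$ is injective on the free $A$-module $D/\fg_{>0}$. For this we may assume that $A$ is a field.

If $\val Z<0$, then $\val(F_gZ)\le-p\delta+h<0$. If $\val Z=0$, the constant term of $Z$ is not nilpotent. So some invariant polynomial, homogeneous of positive degree, takes a value in $A[[v]]^\times$ at $Z$. The same then holds for $F_gZ$, which excludes $F_gZ\in\fg_{>0}$. This proves the claim.

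The claim holds for $g'$ too, so $\Ad(H)$ preserves $\fg_{>0}$. Suppose first that $A$ is a field, and write $H\in IaI$. Then $a(A_0)=A_0$. The classes of $g$ and $g'$ in $X/Q$ lie in $\Omega_0$ and differ by $(\varphi-1)[a]$. So they are equal and $a=1$.

In general, induction on the length of $A$ gives $H\in I(A)(1+\epsilon Z)$, where $\epsilon\neq0$ is killed by the maximal ideal and $Z$ has coefficients in the residue field. Then $Z$ normalizes $\fg_{>0}$, and hence its annihilator $\fg_{\geq0}$ under the residue pairing of a nondegenerate invariant form. Bracketing with $\ft$ and then with root vectors shows that $Z\in\fg_{\geq0}+\fz((v))$, where $\fz$ is the center of $\fg$. By Lemma \ref{lem:bounds}(4), the component of $(1-\varphi)Z$ in $\fz((v))$ has no pole. So neither does that of $Z$, and $H\in I(A)$.
\end{proof}

\subsection{The monodromy condition}\label{ssec:monodromy}
Let $R$ be a flat, $p$-adically complete $\cO$-algebra. For $Y\in L^{\le\lambda}(R)$ put
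\[
\psi(Y)=\sum_{i\geq1}p^i\big(\varphi_x\Ad(Y^{-1})\big)^{i-1}\varphi_x\big(\cN(Y)\big).
\]
By Lemma \ref{lem:bounds}(1) and (2), the $i$-th term lies in $p^i(\varphi(q)\cdots\varphi^i(q))^{-h}\fg_{\geq p^i\delta}$. As $p^i\delta\geq2hi$, we have $\fg_{\geq p^i\delta}\subset v^{2hi}\fg[[v]]$. Put $s=q/p$. In the ring $R\langle s\rangle$ of restricted power series, $v$ is divisible by $p$, and $\varphi^j(q)$ is $p$ times a unit for $j\geq1$. So the $i$-th term is divisible by $p^{i(h+1)}$, and
\begin{equation}\label{eq:tail}
\psi(Y)\in p^{h+1}\fg\otimes R\langle s\rangle .
\end{equation}

Call $Y\in L^{\le\lambda}(\cO)$ \emph{crystalline} if $r_{\wt wY}$ extends to a potentially crystalline parameter $G_{\Q_p}\to\LG(E)$ of type $(\lambda,\tau)$.

\begin{lemma}\label{lem:kisin}\leavevmode
\begin{enumerate}
\item If $r\in\cX^{\lambda,\tau}(\cO)$, then after enlarging $E$ we have $r|_{G_\infty}\cong r_{\wt wY}$ for some $Y\in L^{\le\lambda}(\cO)$.
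\item An element $Y\in L^{\le\lambda}(\cO)$ is crystalline if and only if $Y_E$ lies in the cell of $q^\lambda$ and $\cN(Y)+\Ad(Y^{-1})\psi(Y)$ has at most a simple pole at $q=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $b\in\chG(\Z_{p^f}\otimes\cO)=\chG(\cO)^f$ with $\varphi(b)=wb$. One solves for the coordinates in turn; this closes up for sufficiently divisible $f$, because the Tits lifts generate a finite $\pi$-stable group. Put $\Pi=v^xb$, where $v^x=u^{ex}$. Then $\varphi(\Pi)=\wt w\Pi$. The cocycle $c_\gamma=\Pi^{-1}\gamma(\Pi)$ of $\Gamma$ takes values in $\chG(\Z_{p^f}\otimes\cO)$, and its inertial type is $\tau$.

Changing the frame by $\Pi$ turns $\wt wY$ into $\Pi^{-1}Y\Pi$, with descent datum $c$. The stabilizer of $x$ in $\chG(E((v)))$ is the Iwahori subgroup. Hence $\Pi^{-1}Y\Pi$ has coefficients in $(\fS\otimes\cO)[1/q]$ exactly when $Y\in L\cG(\cO)$. Thus $L\cG(\cO)$ is the set of Breuil--Kisin structures on the trivial torsor with descent datum $c$. Since $\Pi$ is invertible along $q=0$, the relative position there is given by the cell of $Y_E$.

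(1) Apply (K1) to $r|_{G_K}$ in all representations of $\chG$. This gives a torsor on the punctured spectrum of $\fS\otimes\cO$, which extends uniquely across the closed points \cite[Th\'eor\`eme 6.13]{CTS}. By uniqueness it is $\Gamma$-equivariant. The inertia subgroup of $\Gamma$ has order prime to $p$. Together with Shapiro's lemma, this shows that after enlarging $E$ an equivariant torsor is determined by the conjugacy class of the inertia action at $u=0$. That class is $\tau$ by (K2). So our torsor is trivial with descent datum $c$. The resulting $Y$ lies in $L^{\le\lambda}$, again by (K2).

(2) In the original frame, write the connection as $\partial-x+N$. The conditions in (K2) become
\[
\val N>0,\qquad N=\cN(Y)+p\Ad(Y^{-1})\varphi_x(N).
\]
Their solution is $N=\cN(Y)+\Ad(Y^{-1})\psi(Y)$. Apply (K2) in all representations of $\chG$. It shows that the stated conditions hold exactly when $r_{\wt wY}|_{G_{K_\infty}}$ extends to a crystalline homomorphism $G_K\to\chG(E)$ of Hodge type $\lambda$. By uniqueness, this extension is compatible with conjugation by $G_\infty$. So it glues with $r_{\wt wY}$ to a parameter of $G_{\Q_p}=G_KG_\infty$, whose inertial type is that of $c$.
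\end{proof}

\begin{prop}\label{prop:auto}
Let $\Spf R$ be the $p$-adic completion of an affine open subscheme of $L^{\le\lambda}$. There is an automorphism $\Theta$ of $\Spf R$, equal to the identity modulo $p$, such that an $\cO$-point $Y$ is crystalline if and only if $\Theta(Y)\in\wh\cM(\cO)$.
\end{prop}
\begin{proof}
Let $Y\in L^{\le\lambda}(R)$ be the universal point. Let $\xi\in\chG(R[1/p][[q]])$ be the solution of $\cN(\xi)=\psi(Y)$ with $\xi\equiv1$ modulo $q$. In a faithful representation the equation reads
\[
(s-1)\frac{d\xi}{ds}=[x,\xi]+\xi\,\psi(Y).
\]
Write $\xi=1+\sum_{i\geq1}\xi_is^i$. By \eqref{eq:tail} and induction, $\xi_i$ is divisible by $p^{h+1}$ for $i<p$. So for $0<i<h$ the term $\xi_is^i$ is divisible by $p\cdot p^{h-i}q^i$. Since $p\equiv q$ modulo $v$, we have $p^{h-i}q^i\in(v,q^h)$. Thus $\xi$ modulo $q^h$ lies in $\chG(R[q]/q^h)$ and is trivial modulo $pv$.

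By smoothness there is $\xi'\in\chG(R[[q]])$ with $\xi'\equiv\xi$ modulo $q^h$ and $\xi'\equiv1$ modulo $pv$. Then $\xi'\in L^+\cG(R)$. The point $\xi'Y\in L^{\le\lambda}(R)$ defines an endomorphism $\Theta$ of $\Spf R$ that is the identity modulo $p$. As $R$ is flat and complete, $\Theta$ is an automorphism.

Now specialize to an $\cO$-point. By Lemma \ref{lem:bounds}(3), $\xi'Y$ and $\xi Y$ have the same image in $\Gr_E$. This image lies in the cell of $Y$, and
\[
\cN(\xi Y)=\cN(Y)+\Ad(Y^{-1})\psi(Y).
\]
Compare \eqref{eq:naive} with Lemma \ref{lem:kisin}(2).
\end{proof}

\subsection{Restriction to $G_\infty$}\label{ssec:restriction}
Let $\omega$ be the mod $p$ cyclotomic character. Choose $\gamma_0\in G_\infty$, of pro-order prime to $p$, lifting a topological generator of tame inertia. The next lemma is a cyclotomic-freeness condition of the kind used in \cite{LLHLM23,Bar18}.

\begin{lemma}\label{lem:cyclo}
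If $h\geq2$ and $g\in\wt wL^{\le\lambda}(\F)$, then $\omega(\gamma_0)$ is not an eigenvalue of $\Ad r_g(\gamma_0)$.
\end{lemma}
\begin{proof}
Enlarge $\F$ so that the adjoint representation has absolutely irreducible composition factors. Choose a basis of $D$ that is orthogonal for $\val$ and adapted to a composition series. Exactly $\dim\ft$ of its vectors have integral valuation. The linearization of $F_g$ and its inverse both change valuations by at most $h$. Hence \eqref{eq:val} holds on each composition factor, with the induced valuation.

Consider a factor on which $\gamma_0$ has eigenvalue $\omega(\gamma_0)^k$, with $k\in\{0,1\}$. The eigenspace is Galois stable, so the factor has rank one. It has a generator $Z$ with $F_gZ\in\F^\times v^{-k}Z$. Then $|(p-1)\val Z+k|\le h$, so
\[
|\val Z|\le(h+1)/(p-1)<\delta,
\]
and $\val Z=0$. There are therefore at most $\dim\ft$ such factors. But every element of $\chG$ has eigenvalue $1$ on $\fg$ with multiplicity at least $\dim\ft$. So all these factors have $k=0$.
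\end{proof}

\begin{prop}\label{prop:restrict}\leavevmode
\begin{enumerate}
\item Let $\Lambda$ be a test ring and $g\in\wt wL^{\le\lambda}(\Lambda)$. Any potentially crystalline extension $r\colon G_{\Q_p}\to\LG(\Lambda[1/p])$ of $r_g$ of type $(\lambda,\tau)$ takes values in $\LG(\Lambda)$.
\item Let $r,r'$ be $A$-points of the potentially crystalline stacks of two good pairs. If they agree on $G_\infty$, then $r=r'$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $h\geq2$; in (2), suppose this for at least one of the pairs. Let $\mathbf r$ be $r$ in case (1) and $(r,r')$ in case (2). It suffices to prove that $\mathbf r(G_{\Q_p})=\mathbf r(G_\infty)$.

Let $\cP$ be wild inertia, so that $G_{\Q_p}=\cP G_\infty$. The Galois closure of the Kummer tower has group $\Z_p(1)\rtimes\Z_p^\times$. The image of $\cP$ there is $\Z_p(1)\rtimes(1+p\Z_p)$, and $\cP\cap G_\infty$ is the preimage of $1+p\Z_p$. Hence the quotient of $\cP$ by the normal closure of $\cP\cap G_\infty$ is $\F_p(1)$. A proper closed subgroup of a pro-$p$ group has proper normal closure. So if $\mathbf r(\cP\cap G_\infty)\neq\mathbf r(\cP)$, then $\F_p(1)$ is a $\gamma_0$-equivariant quotient of $\mathbf r(\cP)$. It is then a $\gamma_0$-equivariant subquotient of $r_1(\cP)$ for one component $r_1$ of $\mathbf r$, valued in $\LG(E)$ or $\LG(A)$.

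A compact subgroup of $\chG(E)$ is conjugate into $\chG(\cO)$ after enlarging $E$ \cite[Theorem 4.8]{BHKT}. So we may assume that $r_1$ sends inertia to $\chG(B)$, where $B$ is $\cO$ or $A$. By Lemma \ref{lem:cyclo}, $\omega(\gamma_0)$ is not an eigenvalue of $\Ad\ol r_1(\gamma_0)$.

By \cite[\S 3]{BT}, $\ol r_1(\cP)$ lies in the unipotent radical of a parabolic subgroup containing $\ol r_1(\gamma_0)$. Combine the descending central series of this radical with the congruence filtration of $\chG(B)$. This gives a $\gamma_0$-stable filtration of $r_1(\cP)$ whose graded pieces are subquotients of sums of copies of $\fg\otimes\ol\F$. On none of them is $\omega(\gamma_0)$ an eigenvalue, a contradiction.

The remaining case $h=1$ is classical. Here $\chG_{\mathrm{der}}$ is a power of $\mathrm{SL}_2$. So $\chG$ has a faithful representation over $\cO$ that is a sum of representations on each of which $\lambda$ has weights in some $\{n,n+1\}$. Up to a Tate twist, these give crystalline representations of $G_K$ with weights in $\{0,1\}$. Every $G_{K_\infty}$-stable lattice in such a representation is the Tate module of a $p$-divisible group \cite[2.1.14, 2.1.15, 2.2.7]{Kis06}. This proves (1). Since $\omega$ is trivial on $G_K$, the representations of $G_K$ arising in (2) are finite flat. Restriction to $G_{K_\infty}$ is fully faithful on those \cite[Theorem 3.4.3]{Bre}.
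\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}
Put $M=M(\lambda,\wt w)$, and let $\wh M=\wt w\wh\cM_\F$ be its preimage in $L\chG$.

\emph{Step 1: the quotient stack.} We use the straightening argument of Pappas--Rapoport \cite{PR}. Write $I=I_+\rtimes\chT$. For $g\in\wh M$ put $F(H)=g^{-1}\varphi(H)g$. In characteristic $p$, $\cK_n$ is the Moy--Prasad subgroup of depth $n$. So $\varphi_x(I_+)\subset\cK_{2h}$ and $\varphi_x(\cK_n)\subset\cK_{pn}$. Lemma \ref{lem:bounds}(3) then gives $F(I_+)\subset\cK_h$ and $F(\cK_n)\subset\cK_{n+1}$ for $n\geq1$.

It follows that $H\mapsto F(H)^{-1}H$ is a bijection of $I_+$, with inverse $H\mapsto\cdots F^2(H)F(H)H$. Since $\varphi(H)^{-1}gH=gF(H)^{-1}H$, the group $I_+$ acts freely by $\varphi$-conjugation, with the same orbits as right translation. As $M$ is $\chT$-stable, all of $I$ acts on $\wh M$ by $\varphi$-conjugation. Let $\cY$ be the quotient stack. We obtain two $\chT$-torsors
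\begin{equation}\label{eq:diagram}
M\longleftarrow\wh M/I_+\longrightarrow\cY
\end{equation}
and a morphism $\cY\to\cR$. By Lemma \ref{lem:rigid} and Proposition \ref{prop:restrict}(2), both $\cY(A)$ and $\cX^{\lambda,\tau}(A)$ embed fully faithfully in $\cR(A)$. We show that they have the same image, after enlarging $E$.

\emph{Step 2: points of $\cY$ are Galois representations.} By Lemma \ref{lem:lift}, a point of $\cY(A)$ comes from $\wt wY'$ with $Y'\in\wh\cM(\Lambda)$ for a test ring $\Lambda\subset\cO^m$. Put $Y=\Theta^{-1}(Y')$, which has the same image over $A$. By Proposition \ref{prop:auto}, all $m$ components of $Y$ are crystalline. By Proposition \ref{prop:restrict}(1), $r_{\wt wY}$ extends to a point of $\cX^{\lambda,\tau}(\Lambda)$. Now reduce to $A$.

\emph{Step 3: the converse.} By Lemma \ref{lem:lift} we may start from $r\in\cX^{\lambda,\tau}(\Lambda)$. The torsor underlying its \'etale $\varphi$-module is residually trivial by Lemma \ref{lem:kisin}(1), hence trivial. So $r|_{G_\infty}\cong r_g$ for some $g$. Following Kisin \cite{Kis08}, consider the closed subfunctors
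\[
V_n=\{H\in\Gr_{\Lambda/p^n}:\varphi(H)^{-1}gH\in\wt wL^{\le\lambda}\}.
\]
They are well defined because $\varphi_x$ preserves $L^+\cG$. By Lemmas \ref{lem:kisin}(1) and \ref{lem:rigid}, the closed fiber of $V_n$ has exactly one $A$-point for every $A$, so it is $\Spec\F$. By Nakayama's lemma, $V_n=\Spec\Lambda/J_n$ for ideals satisfying $J_n=J_{n+1}+p^n\Lambda$.

By Lemma \ref{lem:kisin}(1), $V_n$ has a point over $(\cO/p^n)^m$. Choose $c$ with $p^c\cO^m\subset\Lambda$. Then $J_{n+c}\subset p^{n+c}\cO^m\subset p^n\Lambda$, so $J_n=p^n\Lambda$ for all $n$. Lifting the resulting points compatibly to $L\cG$, we get $r|_{G_\infty}\cong r_{\wt wY}$ with $Y\in L^{\le\lambda}(\Lambda)$.

All components of $Y$ are crystalline, so $\Theta(Y)\in\wh\cM(\Lambda)$. Since $\Theta(Y)\equiv Y$ modulo $p$, the image of $\wt wY$ over $A$ lies in $\wh M$.

\emph{Step 4: conclusion.} By (S1) and (S2), $\cX^{\lambda,\tau}_\F\times_{\cR}\cY$ is an algebraic stack of finite type. We have shown that both projections are equivalences on points valued in finite local $\ol\F$-algebras. They are therefore representable, \'etale and bijective on $\ol\F$-points, hence isomorphisms. So $\cX^{\lambda,\tau}_\F\cong\cY$, and \eqref{eq:diagram} matches the components of $M$ with those of $\cX^{\lambda,\tau}_\F$, preserving multiplicities.

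Let $\cC_y$ be the component matching $C_y$. Its $\ol\F$-points are the points of $\cX^{\lambda,\tau}$ that restrict to some $r_g$ with $gI\in C_y$. By Proposition \ref{prop:restrict}(2), $\cC_y$ does not depend on the good pair used to define it. By Lemma \ref{lem:rigid} and Step 1, $\cC_y$ determines the $\chT$-stable variety $C_y$. So the $\cC_y$ are pairwise distinct.\qed

\end{document}
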